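\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Rank completions of crossed products by free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we consider the question whether the rank completion of an algebraic crossed product is von Neumann regular. Elek and Ara--Claramunt obtained positive answers for actions of amenable groups. We show that the answer is negative for every strongly ergodic action of a finitely generated nonabelian free group on a non-atomic probability space. In particular, the rank closure of the group algebra of $\bZ/2\wr F_2$ in its algebra of affiliated operators is not regular. The proof has two steps. We first bound the Euler characteristic of the generating sets of an explicit module by an isoperimetric constant of the action. We then express the von Neumann rank as a minimum of such Euler characteristics.

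The first step works over any field, and shows that the crossed product of a strongly ergodic Cantor system is not an exchange ring. For the action of a free group on its profinite completion, on the other hand, the rank completion of the rational crossed product is regular.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Completions with respect to a rank function connect ring theory with ergodic theory and with $L^2$-invariants. The basic example is von Neumann's continuous ring, the completion of $\varinjlim M_{2^n}(K)$ for the normalized rank. This ring is \emph{regular}: for every element $z$, there is an element $y$ with $zyz=z$.

Algebraic crossed products are rarely regular, but they can become regular after completion. Elek \cite{Elek} showed that this happens for the crossed products underlying the lamplighter groups $\bZ/2\wr H$ with $H$ infinite and amenable, and identified the continuous ring of these groups with von Neumann's ring. Ara and Claramunt \cite{AraClaramunt} obtained von Neumann's ring over any field $K$ as the completion of $C(X,K)\rtimes\bZ$, for an essentially free action on a Cantor set with a full ergodic invariant measure. Concretely, regularity implies that if an operator of finite propagation is invertible, then its inverse agrees with an operator of finite propagation up to an error of arbitrarily small rank.

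However, these results rest on finite approximations of the orbits, which a free measure-preserving action of a non-amenable group does not have. They leave open whether regularity holds in general, and whether it can hold at all for such an action. The first cases to consider are the Bernoulli shifts and the odometers of a free group.

In this paper, we answer both questions. Let $F$ be a free group of finite rank $d\geq 2$, acting on a standard probability space $(X,\mu)$ and preserving the measure. Let $L$ be the algebraic crossed product of the ring of measurable functions by $F$. It is a subring of the algebra $\UU$ of operators affiliated with the von Neumann algebra $L^\infty(X)\rtimes F$. We write $\overline{L}$ for its closure in the rank metric.

\begin{theorem}\label{theorem:IntroMain}
Assume that $\mu$ has no atoms and that the action is strongly ergodic. Then no ring $R$ with $\bQ F\subseteq R\subseteq\overline{L}$ is regular, or even an exchange ring.
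\end{theorem}

The obstruction is explicit. Let $a_1,\dots,a_d$ be a basis of $F$, and let $G$ be a scalar $d\times d$ matrix of norm less than one, all of whose minors are nonzero. The matrix $\diag(a_1,\dots,a_d)-G$ is inverted by a norm-convergent geometric series. We show that this inverse has positive rank distance from $M_d(L)$ (see theorem \ref{theorem:Main} in the text).

\subsection{Euler characteristics and the von Neumann rank}
Let $C\subseteq L$ be the ring of functions. To a finitely generated $C$-submodule $W$ of $L^n$, we attach the number
\[\chi(W)=\dim W-\sum_{i=1}^d\dim(W\cap a_iW).\]
The proof of theorem \ref{theorem:IntroMain} has two steps. In the first, we show that $\chi(W)$ is bounded away from zero whenever the image of $W$ contains the generators of the cokernel of the above matrix (theorem \ref{theorem:LowerBound}). In the second, we relate $\chi$ to the rank (theorem \ref{theorem:RankFormula}).

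\begin{theorem}\label{theorem:IntroRank}
The von Neumann rank of a matrix $e$ over $L$ is the minimum of $\chi(W)$, taken over the finitely generated $C$-submodules $W$ containing the rows of $e$.
\end{theorem}

Several ingredients have well-known precedents. The function $\chi$ is a linear version of the function defining Bowen's $f$-invariant \cite{Bowen}, and the expansions of section \ref{section:Euler} correspond to his splittings; see also Lewin's Schreier technique \cite{Lewin}. The first step enlarges a submodule gradually and stops halfway. This is the sweep-out idea by which Lackenby relates rank to expansion \cite{Lackenby}, and the obstruction it meets resembles the gap between iterative and optimal decoding of sparse codes \cite{Maxwell}. When $X$ is a point, theorem \ref{theorem:IntroRank} amounts to the equality of the von Neumann rank and Cohn's inner rank on $\bC F$, which goes back to Linnell \cite{Linnell}. Our proof uses a summable flow on a tree, in the spirit of the Wronskian arguments for Jacobi matrices on trees (compare \cite{Aomoto}).

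\subsection{The exchange property}
Exchange rings include both regular rings and unital $C^*$-algebras of real rank zero \cite{AGOP}. Ara, O'Meara, and Perera \cite{AOP} proved that translation algebras of trees are exchange rings, and Lolk \cite{Lolk} characterized the exchange property for the partial crossed products attached to finitely separated graphs. The first step above is purely algebraic, and gives the following (see theorem \ref{theorem:Exchange}).

\begin{theorem}
Let $F$ act on a Cantor set $X$, preserving a non-atomic strongly ergodic probability measure. For every field $K$, the crossed product $C(X,K)\rtimes F$ is not an exchange ring.
\end{theorem}

\subsection{Applications and dependence on the action}
In section \ref{section:Examples}, we apply theorem \ref{theorem:IntroMain} to lamplighter groups, to free products of amenable groups, and to congruence odometers. We also show that strong ergodicity cannot be weakened to ergodicity. The following consequence of a theorem of Kielak \cite{Kielak} is theorem \ref{theorem:Profinite} in the text.

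\begin{theorem}
Let $X$ be the profinite completion of $F$, with its Haar measure. The rank closure of $C(X,\bQ)\rtimes F$ is regular.
\end{theorem}

Thus, regularity of the completion is neither automatic nor restricted to amenable groups. Our method depends on the Cayley tree. We do not know whether the conclusion of theorem \ref{theorem:IntroMain} about $\overline{L}$ holds for the Bernoulli shifts of all non-amenable groups.

\section{Preliminaries}

Throughout this paper, $F$ is the free group on $a_1,\dots,a_d$ with $d\geq2$, and $B_r\subseteq F$ is the set of words of length at most $r$. Rings are unital and modules are left modules. Elements of $R^n$ are rows, on which matrices act from the right.

\subsection{Crossed products and dimensions}
We fix a measure-preserving action of $F$ on a probability space $(X,\mu)$, a field $K$, and a ring $C$ of $K$-valued functions on $X$, in one of the following two settings.
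\begin{enumerate}
\item[\textbf{(M)}] The space $(X,\mu)$ is standard, $K=\bC$, and $C$ is the ring of all measurable functions modulo equality almost everywhere.
\item[\textbf{(T)}] The space $X$ is compact, metrizable, and totally disconnected (possibly finite), $F$ acts by homeomorphisms, $\mu$ is a Borel measure, and $C=C(X,K)$ is the ring of locally constant functions.
\end{enumerate}
By a \emph{subset} of $X$, we mean a measurable set modulo null sets in setting \textbf{(M)}, and a clopen set in setting \textbf{(T)}. The \emph{crossed product} $L=C\rtimes F$ consists of the finite sums $\sum c_gg$, with $gcg^{-1}=c\circ g^{-1}$.

The ring $C$ is commutative and regular. Hence, a finitely generated submodule of a projective $C$-module is a direct summand, and a finitely generated projective $C$-module $W$ is isomorphic to a finite sum $\bigoplus_jC1_{S_j}$ (see \cite[chapters 1 and 2]{Goodearl}). We put $\dim W=\sum_j\mu(S_j)$. This is the integral of the pointwise rank, so it is well defined and additive. A finitely generated submodule $U\subseteq C^n$ has fibers $U_x\subseteq K^n$, and consists of the $u\in C^n$ with $u(x)\in U_x$ for (almost) all $x$.

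\begin{definition}
An $L$-module is \emph{locally projective} if all its finitely generated $C$-submodules are projective. These submodules are called its \emph{slices}.
\end{definition}

\begin{remark}\label{remark:Slices}
\begin{enumerate}
\item An $L$-module which is projective over $C$, such as $L^n$, is locally projective.
\item Let $\pi\colon M\to M'$ be a homomorphism of locally projective modules, and let $W,Y$ be slices of $M$. Then $gW$, $W+Y$, and $\pi W$ are slices, and $\dim gW=\dim W$. The modules $W\cap Y$ and $W\cap\ker\pi$ are slices as well, being the kernels of the split surjections $W\oplus Y\to W+Y$ and $W\to\pi W$.
\item If $W\subseteq W'$ are slices, then both $\dim(W'\cap Y)-\dim(W\cap Y)$ and $\dim\pi W'-\dim\pi W$ are at most $\dim W'-\dim W$.
\end{enumerate}
\end{remark}

\begin{definition}\label{definition:Delta}
We put
\[h(X)=\inf\Bigl\{\sum_{i=1}^d\mu(S\sd a_iS)\Bigm|\tfrac14\leq\mu(S)\leq\tfrac34\Bigr\},\qquad\delta(X)=\min\Bigl\{\frac{h(X)}2,\frac d8\Bigr\}.\]
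\end{definition}

Recall that the action is \emph{strongly ergodic} if every sequence of measurable sets $S_n$ with $\mu(S_n\sd gS_n)\to0$ for all $g\in F$ satisfies $\mu(S_n)(1-\mu(S_n))\to0$. In this case, $\delta(X)>0$.

\subsection{Affiliated operators}\label{subsection:Affiliated}
In setting \textbf{(M)}, let $\MM=L^\infty(X)\rtimes F$ be the von Neumann crossed product, with trace $\tau$ and faithful conditional expectation $E\colon\MM\to L^\infty(X)$. For $c\in\MM$, we have
\[\|c\|_2^2=\sum_g\|E(g^{-1}c)\|_2^2=\sum_g\|E(cg)\|_2^2.\]
We use the following facts about the algebra $\UU$ of operators affiliated with $\MM$ (see \cite[chapter 8]{Luck} and \cite{Thom}). It is a regular ring containing $L$, and it is the classical left and right ring of fractions of $\MM$. Finitely generated projective $\UU$-modules have an additive dimension, with $\dim_\UU\UU p=\tau(p)$ for every projection $p\in\MM$. The \emph{rank} of an $m\times n$ matrix $e$ over $\UU$ is $\rk e=\dim_\UU\UU^me$. The ring $\UU$ is complete for the metric $\rk(u-u')$, so that the closure of a subring is its rank completion.

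\subsection{Exchange rings}
A ring $R$ is an \emph{exchange ring} if, for every $x\in R$, there is an idempotent $e\in Rx$ with $1-e\in R(1-x)$. Regular rings and matrix rings over exchange rings are exchange rings. If an exchange ring is the sum of left ideals $I_1,\dots,I_m$, then there are orthogonal idempotents $e_j\in I_j$ with sum $1$. These results can be found in \cite{Nicholson}.

\begin{lemma}\label{lemma:Exchange}
Let $R$ be an exchange ring which is an algebra over a field $k$. Let $x\in M_n(R)$, and let $p_1,\dots,p_m\in k[t]$ be pairwise coprime. There are orthogonal idempotents $e_1,\dots,e_m\in M_n(R)$ with sum $1$ such that $1-e_j\in M_n(R)\,p_j(x)$ for all $j$.
\end{lemma}

\begin{proof}
The polynomials $q_j=\prod_{l\neq j}p_l$ generate the unit ideal of $k[t]$. Hence, we can choose $e_j\in M_n(R)\,q_j(x)$. As $p_j$ divides $q_l$ for $l\neq j$, the statement follows.
\end{proof}

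\section{Basic results on Euler characteristics}\label{section:Euler}

Throughout this section, all $L$-modules are locally projective.

\begin{definition}
The \emph{Euler characteristic} of a slice $W$ is
\[\chi(W)=\dim W-\sum_{i=1}^d\dim(W\cap a_iW).\]
For a finitely generated $L$-module $M$, we write $\chi_L(M)$ for the infimum of $\chi(W)$ over the slices $W$ which generate $M$. A generating slice is called \emph{optimal} if it attains this infimum.
\end{definition}

\begin{lemma}\label{lemma:Inequalities}
Let $W,Y$ be slices of $M$, and let $\pi\colon M\to M'$ be a homomorphism.
\begin{enumerate}
\item\label{item:Submodular} $\chi(W+Y)+\chi(W\cap Y)\leq\chi(W)+\chi(Y)$.
\item\label{item:Image} $\chi(\pi W)+\chi(W\cap\ker\pi)\leq\chi(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $W_i=W\cap a_iW$, and similarly for other slices. We have $(W+Y)_i\supseteq W_i+Y_i$ and $(W\cap Y)_i=W_i\cap Y_i$. Likewise, $(\pi W)_i\supseteq\pi(W_i)$ and $(W\cap\ker\pi)_i=W_i\cap\ker\pi$. Both statements now follow from the additivity of the dimension.
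\end{proof}

\begin{definition}
An \emph{elementary expansion} of a slice $W$ is a slice of the form $W+sZ$, where $Z\subseteq W$ is a slice and $s\in\{a_1^{\pm1},\dots,a_d^{\pm1}\}$. We write $W\preccurlyeq W'$ if $W'$ is obtained from $W$ by finitely many elementary expansions.
\end{definition}

We put $B_rW=\sum_{g\in B_r}gW$. It is clear that $B_rW\preccurlyeq B_{r+1}W$, and that $W\preccurlyeq W'$ implies $W+Y\preccurlyeq W'+Y$.

\begin{lemma}\label{lemma:Expansion}
If $W\preccurlyeq W'$, then $\chi(W')\leq\chi(W)$.
\end{lemma}

\begin{proof}
We may assume that $W'=W+sZ$ with $Z\subseteq W$ and $s=a_i^{\pm1}$. Every slice $Y$ satisfies $\dim(Y\cap a_iY)=\dim(Y\cap sY)$. The module $W'\cap sW'$ contains $(W\cap sW)+sZ$. As $sZ\subseteq sW$, we find
\[\dim(W'\cap sW')-\dim(W\cap sW)\geq\dim sZ-\dim(W\cap sZ)=\dim W'-\dim W.\]
For $j\neq i$, we have $W'\cap a_jW'\supseteq W\cap a_jW$. Hence, $\chi(W')\leq\chi(W)$.
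\end{proof}

\begin{proposition}\label{proposition:Optimal}
Let $V$ be a slice which generates $M$.
\begin{enumerate}
\item\label{item:Limit} We have $\chi_L(M)=\lim_r\chi(B_rV)$.
\item\label{item:Cut} If $V$ is optimal, then $\chi(W\cap V)\leq\chi(W)$ for every slice $W$ of $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
\begin{enumerate}
\item The sequence $\chi(B_rV)$ is non-increasing and bounded below by $\chi_L(M)$. Let $W$ be a generating slice. Choose $r'$ with $V\subseteq B_{r'}W$, and then $r$ with $B_{r'}W\subseteq B_rV$. We have
\[W\preccurlyeq B_{r'}W=B_{r'}W+V\preccurlyeq B_{r'}W+B_rV=B_rV,\]
so that $\chi(B_rV)\leq\chi(W)$ by lemma \ref{lemma:Expansion}.
\item As $W+V$ generates $M$, we have $\chi(W+V)\geq\chi(V)$. The statement follows from lemma \ref{lemma:Inequalities}\eqref{item:Submodular}.\qedhere
\end{enumerate}
\end{proof}

\begin{corollary}\label{corollary:Free}
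We have $\chi_L(L^n)=n$, and every slice $Y$ with $C^n\preccurlyeq Y$ is optimal. Every slice $W$ of $L^n$ satisfies
\[0\leq\dim(W\cap C^n)\leq\chi(W).\]
\end{corollary}

\begin{proof}
The ball $B_r$ is a subtree of the tree with edges $\{g,a_ig\}$. Counting its edges gives
\begin{equation}\label{equation:Ball}
\sum_{i=1}^d|B_r\cap a_iB_r|=|B_r|-1.
\end{equation}
Hence, $\chi(B_rC^n)=n$ for all $r$. The first two statements follow from proposition \ref{proposition:Optimal}\eqref{item:Limit} and lemma \ref{lemma:Expansion}. As $C^n\cap a_iC^n=0$, we have $\chi(W\cap C^n)=\dim(W\cap C^n)$, and the last statement follows from proposition \ref{proposition:Optimal}\eqref{item:Cut}.
\end{proof}

\section{Modules without small generating sets}

In this section, we construct a module $N$ with $\chi_L(N)=0$ whose generators cannot be covered by a slice of $L^n$ of small Euler characteristic. The main result is theorem \ref{theorem:LowerBound}.

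\subsection{Definitions and basic properties}

\begin{definition}\label{definition:N}
A matrix $G\in M_d(K)$ is \emph{totally nonsingular} if all its square submatrices are invertible. For such a matrix, we put
\[D=\diag(a_1,\dots,a_d),\qquad N=N(G)=L^d/L^d(D-G).\]
We write $v_1,\dots,v_d$ for the standard basis of $K^d$ and $w_1,\dots,w_d$ for the rows of $G$, and use the same letters for their images in $N$. Thus, $N$ is generated by $V=\sum_iCv_i$, subject to the relations $a_iv_i=w_i$.
\end{definition}

\begin{remark}\label{remark:Nonsingular}
\begin{enumerate}
\item The matrix $G$ is totally nonsingular if and only if any $d$ of the $2d$ vectors $v_1,\dots,v_d,w_1,\dots,w_d$ are linearly independent.
\item Over an infinite field, Cauchy matrices provide examples.
\item\label{item:Shift} If $G$ is totally nonsingular, then so is $G+\lambda$ for all but finitely many $\lambda\in K$. Indeed, each minor is a polynomial in $\lambda$ which does not vanish at $0$.
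\end{enumerate}
\end{remark}

\begin{proposition}\label{proposition:N}
The module $N$ is free over $C$. The elements $v_1,\dots,v_d$ form a $C$-basis of $V$, and $V\cap a_iV=Cw_i$. Moreover, $V$ is optimal and $\chi(V)=0$.
\end{proposition}

\begin{proof}
We have $N=C\otimes_KN_0$, where $N_0=(KF)^d/(KF)^d(D-G)$. As a vector space, $N_0$ is the quotient of $\bigoplus_{g\in F}gK^d$ by the relations $ga_iv_i=gw_i$, one for each edge $\{g,ga_i\}$ of the Cayley tree.

For a non-empty finite subtree $T$, let $N_T$ be the quotient of $\bigoplus_{g\in T}gK^d$ by the relations belonging to the edges of $T$. As the vectors $v_i$ and $w_i$ are nonzero, adding a leaf to $T$ amalgamates $N_T$ with a copy of $K^d$ along a line. By induction, the maps $N_T\to N_{T'}$ are injective for $T\subseteq T'$, and
\[\dim_KN_T=(d-1)|T|+1.\]
Since $N_0=\varinjlim N_T$, we can identify $N_T$ with a subspace of $N_0$.

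We have $B_rV=C\otimes N_{B_r}$ and $a_iB_rV=C\otimes N_{a_iB_r}$. The union $B_r\cup a_iB_r$ is a subtree, so that
\[\dim(B_rV\cap a_iB_rV)=2\dim_KN_{B_r}-\dim_KN_{B_r\cup a_iB_r}=(d-1)|B_r\cap a_iB_r|+1.\]
For $r=0$, the same count shows that $N_{\{1\}}$ has dimension $d$ and meets $N_{\{a_i\}}$ in the line $Kw_i$. This gives the description of $V$ and of $V\cap a_iV$. By \eqref{equation:Ball}, we find
\[\chi(B_rV)=(d-1)|B_r|+1-(d-1)(|B_r|-1)-d=0\]
for all $r$. Proposition \ref{proposition:Optimal}\eqref{item:Limit} shows that $V$ is optimal.
\end{proof}

\subsection{An isoperimetric inequality}

The next lemma says that a slice of $V$ with small Euler characteristic is close to $1_SV$, for an almost invariant subset $S$.

\begin{lemma}\label{lemma:Isoperimetric}
Let $U\subseteq V=C^d$ be a slice, and let $S=\{x\mid U_x=K^d\}$. Then
\[\sum_{i=1}^d\mu(S\sd a_iS)\leq2\chi(U)\qquad\text{and}\qquad\dim U-2\chi(U)\leq d\,\mu(S)\leq\dim U.\]
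\end{lemma}

\begin{proof}
Put $A_i=\{x\mid v_i\in U_x\}$ and $A_i'=\{x\mid w_i\in U_x\}$. By proposition \ref{proposition:N}, every element of $U\cap a_iU$ has the form $cw_i=a_i(c\circ a_i)v_i$ with $c\in C$. Such an element lies in $U$ if and only if $c$ vanishes outside $A_i'$, and it lies in $a_iU$ if and only if $c$ vanishes outside $a_iA_i$. Hence,
\[2\dim(U\cap a_iU)=2\mu(A_i'\cap a_iA_i)=\mu(A_i)+\mu(A_i')-\mu(A_i'\sd a_iA_i).\]
Let $f(x)=\dim_KU_x$, and let $\nu(x)$ be the number of the $2d$ vectors $v_i,w_i$ which lie in $U_x$. On $S$, we have $\nu=2f$. Outside $S$, we have $\nu\leq f$, as any $d$ of these vectors are independent. It follows that
\begin{equation}\label{equation:Local}
2\chi(U)=\int_X(2f-\nu)\,d\mu+\sum_i\mu(A_i'\sd a_iA_i)\geq\int_{X\setminus S}f\,d\mu+\sum_i\mu(A_i'\sd a_iA_i).
\end{equation}
Since $\dim U=d\,\mu(S)+\int_{X\setminus S}f\,d\mu$, this gives the bounds on $\mu(S)$. As $S\subseteq A_i\cap A_i'$, we also have
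\[\sum_i\mu(S\sd a_iS)\leq\sum_i\bigl(\mu(A_i'\setminus S)+\mu(A_i'\sd a_iA_i)+\mu(A_i\setminus S)\bigr)=\int_{X\setminus S}\nu\,d\mu+\sum_i\mu(A_i'\sd a_iA_i),\]
and this is at most $2\chi(U)$ by \eqref{equation:Local}.
\end{proof}

\subsection{The lower bound}

\begin{theorem}\label{theorem:LowerBound}
Assume that $X$ has a finite partition into subsets of measure at most $\frac12$. Let $\pi\colon L^n\to N(G)$ be a homomorphism, and let $W$ be a slice of $L^n$ with $V\subseteq\pi W$. Then $\chi(W)\geq\delta(X)$.
\end{theorem}

\begin{proof}
Assume that $\chi(W)<\delta(X)$. Choose $r$ with $W\subseteq B_rC^n$, and a chain of elementary expansions
\[C^n=Y_0\subseteq Y_1\subseteq\dots\subseteq Y_k=B_rC^n.\]
By the assumption on $X$, every slice is a finite sum of slices of dimension at most $\frac12$. After subdividing the chain, we may thus assume that $\dim Y_{t+1}-\dim Y_t\leq\frac12$ for all $t$.

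Put $U_t=\pi(W\cap Y_t)\cap V$. We claim that
\[\chi(U_t)\leq\chi\bigl(\pi(W\cap Y_t)\bigr)\leq\chi(W\cap Y_t)\leq\chi(W)<\delta(X).\]
The first and third inequalities are instances of proposition \ref{proposition:Optimal}\eqref{item:Cut}, as $V$ and $Y_t$ are optimal (see proposition \ref{proposition:N} and corollary \ref{corollary:Free}). The second follows from lemma \ref{lemma:Inequalities}\eqref{item:Image}, as slices of $L^n$ have nonnegative Euler characteristic.

By corollary \ref{corollary:Free}, we have $\dim U_0\leq\dim(W\cap C^n)\leq\chi(W)<d/8$. On the other hand, $U_k=V$ has dimension $d$. Let $t$ be minimal such that $\dim U_t\geq d/2$. By remark \ref{remark:Slices},
\[\frac d2\leq\dim U_t\leq\frac d2+\frac12\leq\frac{3d}4.\]
Let $S$ be the subset associated to $U_t$ in lemma \ref{lemma:Isoperimetric}. As $2\chi(U_t)<d/4$, that lemma gives $\frac14\leq\mu(S)\leq\frac34$. Hence,
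\[h(X)\leq\sum_i\mu(S\sd a_iS)\leq2\chi(U_t)<2\delta(X)\leq h(X),\]
a contradiction.
\end{proof}

\begin{remark}
The assumption on $X$ holds if $\mu$ has no atoms (in setting \textbf{(T)}, this uses compactness). It also holds for $X=F/H$, where $H$ is a proper subgroup of finite index.
\end{remark}

\section{Rank closures}

Throughout this section, we work in setting \textbf{(M)} and use the notation of \S\ref{subsection:Affiliated}. We first compare the Euler characteristic with the von Neumann dimension, and then prove the main theorem.

\subsection{A formula for the rank}

\begin{lemma}
The $L$-module $\UU^n$ is locally projective.
\end{lemma}

\begin{proof}
Let $q_1,\dots,q_m\in\UU^n$. Right multiplication by a unit of $\UU$ is an automorphism of $\UU^n$, so we may assume that $q_j\in\MM^n$ for all $j$. Consider the positive matrix $\Gamma=(E(q_jq_k^*))_{j,k}$ over $L^\infty(X)$. Let $c\in C^m$ be bounded, and put $q=\sum_jc_jq_j$. As $E(qq^*)=c\Gamma c^*$, we have $q=0$ if and only if $c\Gamma=0$. This equivalence extends to all $c\in C^m$, since $c$ becomes bounded after multiplication by a unit of $C$. Hence, $\sum_jCq_j$ is isomorphic to the finitely generated submodule $C^m\Gamma$ of $C^m$, which is projective.
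\end{proof}

\begin{proposition}\label{proposition:Flow}
Every slice $Q$ of $\UU^n$ satisfies $\dim_\UU\UU Q\leq\chi(Q)$.
\end{proposition}

\begin{proof}
Put $Q_i=Q\cap a_iQ$, and consider the $\UU$-linear map
\[\partial\colon\bigoplus_{i=1}^d\UU\otimes_CQ_i\longrightarrow\UU\otimes_CQ,\qquad u\otimes q\longmapsto u\otimes q-ua_i\otimes a_i^{-1}q\quad(q\in Q_i).\]
Its source and target are finitely generated projective modules, of dimensions $\sum_i\dim Q_i$ and $\dim Q$. The multiplication map $\UU\otimes_CQ\to\UU Q$ is surjective and vanishes on the image of $\partial$. It thus suffices to show that $\partial$ is injective.

Write $Q_i=\bigoplus_jCq_{ij}$, where the annihilator of $q_{ij}$ is $C(1-p_{ij})$ for an idempotent $p_{ij}\in C$. Let $c=\sum_{i,j}c_{ij}\otimes q_{ij}$ be in the kernel of $\partial$, with $c_{ij}\in\UU p_{ij}$. After multiplying $Q$ on the right and $c$ on the left by units of $\UU$, we may assume that $q_{ij}\in\MM^n$ and $c_{ij}\in\MM$. For $g\in F$, we put
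\[c_{ij}(g)=E(g^{-1}c_{ij})\in L^\infty(X)p_{ij},\qquad u_i(g)=\sum_jc_{ij}(g)q_{ij}\in Q_i.\]
We claim that
\begin{equation}\label{equation:Cycle}
\sum_i\bigl(u_i(g)-a_i^{-1}u_i(ga_i^{-1})\bigr)=0\qquad\text{for all }g\in F.
\end{equation}
As $Q$ is projective, it suffices to check this after applying an arbitrary $C$-linear form $\ell\colon Q\to C$. Multiplying $\ell$ by a unit of $C$, we may assume that all $\ell(q_{ij})$ and $\ell(a_i^{-1}q_{ij})$ are bounded. Applying $1\otimes\ell$ to $\partial c=0$ gives
\[\sum_{i,j}\bigl(c_{ij}\ell(q_{ij})-c_{ij}a_i\ell(a_i^{-1}q_{ij})\bigr)=0\]
in $\MM$. We now apply $E(g^{-1}\,\cdot\,)$. Since $E(g^{-1}c_{ij}a_i)=a_i^{-1}c_{ij}(ga_i^{-1})a_i$, the result is the image of \eqref{equation:Cycle} under $\ell$. This establishes the claim.

Fix a column $\xi$ with $n$ entries in $\MM$, and put $\varphi_i(g)=\tau(gu_i(g)\xi)$. We regard $\varphi_i(g)$ as a flow along the edge from $g$ to $ga_i$ in the Cayley tree. By \eqref{equation:Cycle}, we have $\sum_i\varphi_i(g)=\sum_i\varphi_i(ga_i^{-1})$, so this flow is conserved at every vertex. It is also summable, since
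\[\sum_g|\varphi_i(g)|\leq\sum_j\sum_g\|c_{ij}(g)\|_2\,\|E(q_{ij}\xi g)\|_2\leq\sum_j\|c_{ij}\|_2\,\|q_{ij}\xi\|_2.\]
By conservation, the flow through a given edge equals the net flow through the edges at distance $r$ on one side of it. By summability, the latter tends to zero with $r$. Hence, $\varphi=0$. As $\xi$ was arbitrary, we find that $u_i(g)=0$, and thus $c_{ij}(g)=0$, for all $i,j,g$. We conclude that $c=0$, as required.
\end{proof}

\begin{theorem}\label{theorem:RankFormula}
For an $m\times n$ matrix $e$ over $L$, we have
\[\rk e=\min\{\chi(W)\mid\text{$W$ is a slice of $L^n$ containing $C^me$}\}.\]
\end{theorem}

\begin{proof}
If $W\supseteq C^me$, then $\rk e\leq\dim_\UU\UU W\leq\chi(W)$ by proposition \ref{proposition:Flow}.

As $\UU$ is regular, there is an idempotent endomorphism $\rho$ of $\UU^n$ with kernel $\UU^me$. Choose $r$ such that $Y=B_rC^n$ contains $C^me$, and put $W=Y\cap\ker\rho$. This slice contains $C^me$. By lemma \ref{lemma:Inequalities}\eqref{item:Image}, corollary \ref{corollary:Free}, and proposition \ref{proposition:Flow}, we find
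\[\chi(W)\leq\chi(Y)-\chi(\rho Y)\leq n-\dim_\UU\rho(\UU^n)=\rk e.\qedhere\]
\end{proof}

\subsection{The rank closure is not regular}

We can now combine the two steps. Recall that $\overline{L}$ denotes the closure of $L$ in $\UU$.

\begin{theorem}\label{theorem:Main}
Assume that $\mu$ has no atoms.
\begin{enumerate}
\item\label{item:Distance} For every totally nonsingular $G\in M_d(\bC)$ and every $y\in M_d(\overline{L})$, we have
\[\rk\bigl(1-y(D-G)\bigr)\geq\delta(X).\]
\item If $\delta(X)>0$, then no ring $R$ with $\bQ F\subseteq R\subseteq\overline{L}$ is an exchange ring. In particular, no such ring is regular.
\end{enumerate}
\end{theorem}

\begin{proof}
\begin{enumerate}
\item By continuity, we may assume that $y\in M_d(L)$. Put $e=1-y(D-G)$, and let $\pi\colon L^d\to N(G)$ be the quotient map. As $\pi(ve)=\pi(v)$ for all $v\in L^d$, we have $\pi(C^de)=V$. By theorem \ref{theorem:LowerBound}, every slice $W\supseteq C^de$ satisfies $\chi(W)\geq\delta(X)$. The statement follows from theorem \ref{theorem:RankFormula}.
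\item Assume that $R$ is an exchange ring, and let $m>d/\delta(X)$. By remark \ref{remark:Nonsingular}, there are a matrix $G\in M_d(\bQ)$ and distinct $\lambda_1,\dots,\lambda_m\in\bQ$ such that every $G+\lambda_j$ is totally nonsingular. We apply lemma \ref{lemma:Exchange} to $x=D-G$ and $p_j=t-\lambda_j$. This yields orthogonal idempotents of the form $e_j=1-y_j(D-G-\lambda_j)$, with $y_j\in M_d(R)$, whose sum is $1$. By the first statement, $d=\sum_j\rk e_j\geq m\,\delta(X)$, a contradiction.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}
If $\|G\|<1$, then $z=D-G$ is invertible in $M_d(\MM)$, as $D$ is unitary. In this case, the first statement reads $\rk(z^{-1}-y)\geq\delta(X)$ for all $y\in M_d(L)$.
\end{remark}

\section{The exchange property over arbitrary fields}

In this section, we work in setting \textbf{(T)}. No rank function is needed here, as the Euler characteristic of projective modules takes its place.

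\begin{theorem}\label{theorem:Exchange}
Assume that $\mu$ has no atoms and that $\delta(X)>0$. For every field $K$, the ring $L=C(X,K)\rtimes F$ is not an exchange ring.
\end{theorem}

\begin{proof}
Let $K'$ be an algebraic closure of $K$, and put $C'=C(X,K')$ and $L'=K'\otimes_KL=C'\rtimes F$. Choose a totally nonsingular $G\in M_d(K')$. Its entries lie in a finite extension $K_0$ of $K$. Put $n=d\,[K_0:K]$. Right multiplication by $D-G$ is an endomorphism of the $L$-module $(K_0\otimes_KL)^d\cong L^n$, and is thus given by a matrix $x\in M_n(L)$. The multiplication $K'\otimes_KK_0\to K'$ induces a surjection $\sigma\colon(L')^n\to(L')^d$ with $\sigma(vx)=\sigma(v)(D-G)$.

Let $m>n/\delta(X)$. By remark \ref{remark:Nonsingular}\eqref{item:Shift}, there are $\lambda_1,\dots,\lambda_m\in K'$, with distinct minimal polynomials $p_1,\dots,p_m$ over $K$, such that every $G+\lambda_j$ is totally nonsingular. Composing $\sigma$ with the quotient map gives a surjection of $L'$-modules
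\[\pi_j\colon(L')^n\to N(G+\lambda_j).\]
As $t-\lambda_j$ divides $p_j$, the map $\pi_j$ vanishes on $(L')^np_j(x)$.

Assume that $L$ is an exchange ring, and let $e_1,\dots,e_m\in M_n(L)$ be given by lemma \ref{lemma:Exchange}. Then $\pi_j$ vanishes on $(L')^n(1-e_j)$, so that its restriction to $(L')^ne_j$ is surjective. This last module is generated by the slice $W_j=(C')^ne_j$. For large $r$, the image of $B_rW_j$ thus contains $V$, and theorem \ref{theorem:LowerBound} yields $\chi(B_rW_j)\geq\delta(X)$.

The slice $W=\bigoplus_jW_j$ generates $(L')^n=\bigoplus_j(L')^ne_j$. By proposition \ref{proposition:Optimal}\eqref{item:Limit} and corollary \ref{corollary:Free}, we find
\[n=\lim_r\chi(B_rW)=\lim_r\sum_{j=1}^m\chi(B_rW_j)\geq m\,\delta(X),\]
a contradiction.
\end{proof}

\begin{remark}
The translation algebra of the Cayley tree is also a crossed product of a ring of functions by $F$, and it is an exchange ring by \cite{AOP}. In that case, there is no invariant measure, so that the Euler characteristic is not available.
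\end{remark}

\section{Examples and applications}\label{section:Examples}

We start with the examples which are closest to those of \cite{AraClaramunt,Elek}. In \S\ref{subsection:Profinite}, we give an action for which the rank closure is regular. In \S\ref{subsection:Generators}, we rephrase the difference between the two cases in terms of subgroups of finite index.

\subsection{Comparison to the amenable case}

\begin{example}
Let $X=\{0,1\}^F$ with the uniform product measure. The Fourier transform identifies the group von Neumann algebra of $\bZ/2\wr F$ with $\MM$, and the group algebra $\bC[\bZ/2\wr F]$ with a subring of $L$. The representation of $F$ on the functions of mean zero in $L^2(X)$ is a multiple of the regular representation, in which $\sum_i(a_i+a_i^{-1})$ has norm $2\sqrt{2d-1}$ by \cite{Kesten}. Applying this to $1_S-\mu(S)$, we obtain
\[h(X)\geq\tfrac38\bigl(d-\sqrt{2d-1}\bigr)>0.\]
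By theorem \ref{theorem:Main}, the rank closure of $\bC[\bZ/2\wr F]$ is not regular. If $G$ is totally nonsingular with $\|G\|<1$, then it does not contain all the entries of $(D-G)^{-1}$. Hence, the group algebra is not dense in any regular subring of $\UU$ containing it.
\end{example}

\begin{example}
Let $\Lambda=\Lambda_1*\dots*\Lambda_d$ be a free product of countably infinite amenable groups, with a free, strongly ergodic, measure-preserving action on $(X,\mu)$. By \cite{OrnsteinWeiss}, each $\Lambda_i$ has the same orbits as a single transformation $a_i$. These transformations define a free action of $F$ with the same orbits as $\Lambda$. It is strongly ergodic, as this property depends only on the orbits. Both von Neumann crossed products are the algebra of the orbit relation. Each element of one group agrees piecewise with countably many elements of the other, so the two algebraic crossed products have the same rank closure. By theorem \ref{theorem:Main}, the rank closure of $C\rtimes\Lambda$ is not regular.
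\end{example}

\begin{example}\label{example:Congruence}
Let $F\subseteq\mathrm{SL}_2(\bZ)$ be the free subgroup of finite index generated by $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$, and let $p$ be an odd prime. The translation action of $F$ on $X=\mathrm{SL}_2(\bZ_p)$ is free and minimal. By Selberg's theorem, the Cayley graphs of the quotients $\mathrm{SL}_2(\bZ/p^n)$ are expanders (see \cite{Lubotzky}). Hence, $h(X)>0$ for the Haar measure. This holds in both settings, since measurable sets are approximated by clopen sets. It follows that the simple ring $C(X,K)\rtimes F$ is not an exchange ring, and that the rank closure of $C(X,\bQ)\rtimes F$ is not regular. The $C^*$-algebras of such odometers are studied in \cite{Bell}.
\end{example}

\subsection{The profinite completion}\label{subsection:Profinite}

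Let $H$ be a nontrivial finitely generated free group, and let $\UU(H)$ be the algebra of operators affiliated with its group von Neumann algebra. By \cite{Linnell}, the division closure $\DD(H)$ of $\bQ H$ in $\UU(H)$ is a division ring. Every element of $\DD(H)$ is an entry of $z^{-1}$, for some square matrix $z$ over $\bQ H$ which is invertible over $\DD(H)$ (see \cite[\S7.1]{Cohn}).

The \emph{Novikov ring} of a homomorphism $\psi\colon H_1\to\bZ$ consists of the series $\sum_{g\in H_1}c_gg$ with rational coefficients whose support contains, for each $t$, only finitely many $g$ with $\psi(g)\leq t$. We use the following case of \cite[theorem 5.2]{Kielak}, namely that of a free group and a complex with two terms.

\begin{theorem}[Kielak]\label{theorem:Kielak}
Let $z\in M_n(\bQ H)$ be invertible over $\DD(H)$. There are a subgroup $H_1\subseteq H$ of finite index and a surjection $\psi\colon H_1\to\bZ$ such that the matrix by which $z$ acts on the free $\bQ H_1$-module $(\bQ H)^n$ is invertible over the Novikov ring of $\psi$.
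\end{theorem}

\begin{lemma}\label{lemma:ApproximateInverse}
Let $z\in M_n(\bQ H)$ be invertible over $\DD(H)$, and let $\varepsilon>0$. There are a subgroup $H'\subseteq H$ of finite index, a subset $T\subseteq H/H'$ with $|T|\leq\varepsilon[H:H']$, and a matrix $y\in M_n(\bQ^{H/H'}\rtimes H)$ such that $1-yz=(1-yz)1_T$.
\end{lemma}

\begin{proof}
Let $H_1$ and $\psi$ be as in theorem \ref{theorem:Kielak}, and put $k=[H:H_1]$. For $H'\subseteq H_1$ of finite index, a choice of coset representatives gives an isomorphism
\[\bQ^{H/H'}\rtimes H\cong M_k(\bQ^{H_1/H'}\rtimes H_1).\]
It takes $z$ to the matrix in theorem \ref{theorem:Kielak}. The scalar matrix given by a subset of $H_1/H'$ corresponds to a subset of $H/H'$ of the same relative size. We may therefore assume that $H_1=H$.

Let $w$ be the inverse of $z$ over the Novikov ring. Write $z_t,w_t\in M_n(\bQ H)$ for the parts supported on $\psi^{-1}(t)$, and choose $b$ such that $z_t=0$ for $|t|>b$. Let $q>2b$ be an integer with $2b\leq\varepsilon q$, and put $H'=\psi^{-1}(q\bZ)$. Let $p_j$ be the indicator function of the point $j\in\bZ/q=H/H'$, so that $gp_j=p_{j+\psi(g)}g$. We put
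\[y=\sum_{j,l=0}^{q-1}w_{l-j}\,p_j.\]
For $b\leq j<q-b$, we have $zp_j=\sum_tp_{j+t}z_tp_j$, where $0\leq j+t<q$ in every nonzero term. As $wz=1$, we find
\[yzp_j=\sum_{l=0}^{q-1}\sum_tw_{l-j-t}z_tp_j=p_j.\]
We can thus take for $T$ the set of the remaining $2b$ points.
\end{proof}

\begin{theorem}\label{theorem:Profinite}
Let $X$ be the profinite completion of $F$, with its Haar measure. The closure of $A=C(X,\bQ)\rtimes F$ in $\UU$ is regular.
\end{theorem}

\begin{proof}
The ring $A$ is the directed union of the rings $A_H=\bQ^{F/H}\rtimes F$, where $H$ runs over the subgroups of finite index. Let $k=[F:H]$. A choice of coset representatives gives matrix units in $A_H$, which identify $A_H$ with $M_k(\bQ H)$, and the algebra affiliated with the von Neumann algebra generated by $A_H$ with $M_k(\UU(H))$. We obtain a simple artinian ring $R_H=M_k(\DD(H))$ with $A_H\subseteq R_H\subseteq\UU$.

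If a matrix over a regular subring of $\UU$ is invertible over $\UU$, then its inverse has entries in that subring. As $R_H$ is generated over $A_H$ by entries of inverses of matrices over $A_H$, we find that $R_H\subseteq R_{H'}$ whenever $H'\subseteq H$. Hence, $R=\bigcup_HR_H$ is a regular ring containing $A$.

Let $z\in M_n(\bQ H)$ be invertible over $\DD(H)$. The matrix $y$ of lemma \ref{lemma:ApproximateInverse} has its entries in a corner of $A_{H'}$, and
\[z^{-1}-y=(1-yz)1_Tz^{-1}\]
has rank at most $n\varepsilon$. This shows that $R_H$ lies in the closure of $A$. Consequently, $A$ and $R$ have the same closure. It is the rank completion of a regular ring, and hence regular by \cite[theorem 19.6]{Goodearl}.
\end{proof}

\subsection{Generators over subgroups of finite index}\label{subsection:Generators}

For a finitely generated $\bQ F$-module $M$ and a subgroup $H\subseteq F$ of finite index, let $\gamma_H(M)$ be the minimal number of generators of $M$ over $\bQ H$, divided by $[F:H]$. This number does not increase when $H$ is replaced by a subgroup of finite index. Its limit along a descending chain is the analogue for modules of the rank gradient of \cite{Lackenby}; related dynamical invariants of resolutions are studied in \cite{LLMSU}. The next proposition shows that the limit depends on the chain.

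\begin{proposition}
Let $G\in M_d(\bQ)$ be totally nonsingular with $\|G\|<1$, and let $N_0=(\bQ F)^d/(\bQ F)^d(D-G)$.
\begin{enumerate}
\item For every proper subgroup $H$ of finite index, we have $\gamma_H(N_0)\geq\delta(F/H)$. In particular, $\gamma_H(N_0)$ is bounded away from zero along the congruence chain of example \ref{example:Congruence}.
\item Along a chain which is cofinal among the subgroups of finite index, $\gamma_H(N_0)$ tends to zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X=F/H$ and $K=\bQ$, and let $p\in C$ be the indicator function of the coset $H$. We have $LpL=L$ and $pLp\cong\bQ H$, and the $pLp$-module $pN$ is the restriction of $N_0$ to $H$.

If $s$ elements generate $pN$, then there is a homomorphism $\pi\colon L^s\to N$ such that the image of $W=(Cp)^s$ generates $N$. For large $r$, theorem \ref{theorem:LowerBound} and lemma \ref{lemma:Expansion} give
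\[\delta(X)\leq\chi(B_rW)\leq\chi(W)=s/[F:H].\]
This establishes the first statement.

For the second statement, apply lemma \ref{lemma:ApproximateInverse} to $D-G\in M_d(\bQ F)$, and let $H$ and $T$ be the resulting subgroup and subset. With $e=1-y(D-G)=e1_T$, the quotient map $\pi\colon L^d\to N$ satisfies $\pi(v)=\pi(ve1_T)$. Hence, the elements $1_Tv_1,\dots,1_Tv_d$ generate $N$. Translating the points of $T$ to the coset $H$ gives $d|T|$ generators of $pN$, so that $\gamma_H(N_0)\leq d\varepsilon$. This completes the proof.
\end{proof}

\end{document}
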